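\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OUT}{\mathrm{OUT}}
\newcommand{\bit}{\textsc{bit}}
\newcommand{\test}{\textsc{test}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Unconditional Dichotomies for Online and Dynamic Conjunctive Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Free-connex conjunctive queries can be evaluated in time linear in input plus output, and q-hierarchical queries can be maintained with constant update time and constant delay. The known proofs that other queries admit no such algorithms rest on conjectures about matrix products and hypercliques. We remove the conjectures in the online and the dynamic setting.

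Suppose facts arrive one at a time and new answers must be reported at once. We prove that a self-join-free query can be evaluated in time linear in input plus output if and only if it is free-connex. Every other such query needs $\Omega(N(\lg N/\lg\lg N)^2)$ cell probes on streams with at most $N$ facts and $N$ answers. In particular, this much total time is needed to detect the first triangle in a stream of $N$ edges. We also prove that the dichotomies of Berkholz, Keppeler and Schweikardt for deciding, counting and enumerating under updates separate constant from superconstant time unconditionally. All bounds allow amortization, constant error and any amount of memory addressable by a word.
\end{abstract}

\section{Introduction}

Which database queries can be evaluated as fast as one can read the input and write the output? Yannakakis~\cite{Yan} showed that acyclic joins can, and Bagan, Durand and Grandjean~\cite{BDG} extended this to the \emph{free-connex} queries. For databases under insertions and deletions, Berkholz, Keppeler and Schweikardt~\cite{BKS} identified the \emph{q-hierarchical} queries, for which each update and each reported answer takes constant time.

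Both classes come with converse theorems, and the converses are conditional. The first assumes that Boolean matrix multiplication and hyperclique detection are hard~\cite{BDG,BB}. The second assumes the online matrix-vector conjecture~\cite{HKNS} and, for counting, also the orthogonal vectors conjecture. The recent refutation of the 3SUM and APSP conjectures~\cite{AV} makes it natural to ask whether the classifications depend on their assumptions.

We show that for dynamic databases they do not. We show the same for linear-time evaluation, provided the algorithm is \emph{online}, meaning that it reports each answer as soon as the facts seen so far imply it. The known algorithms for free-connex queries can be made online at no asymptotic cost, so this gives an exact characterization.

\subsection*{Cell probe model}

Our lower bounds hold in the cell probe model~\cite{Yao}, and hence on the word RAM. Memory is an array of $w$-bit cells with $w$-bit addresses, where $w$ is logarithmic in the size parameter of the problem. Everything that is remembered between operations is kept in memory. An operation pays one probe for each cell that it reads or writes, and all other computation is free. A randomized algorithm has free access to a random string, on which the initial memory may also depend. Inputs are chosen independently of this string.

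\subsection*{Previous lower bounds}

Fredman and Saks~\cite{FS} introduced the chronogram method, which divides the past into epochs of geometrically growing length. Larsen~\cite{Lar} combined it with cell sampling~\cite{PTW} and obtained an $\Omega((\lg N/\lg\lg N)^2)$ bound for weighted range counting. Weinstein and Yu~\cite{WY} made this bound amortized. For problems with one-bit answers, Larsen, Weinstein and Yu~\cite{LWY} reached roughly $\lg^{3/2}N$.

This year Ko reached $\Omega((\lg N/\lg\lg N)^2)$ for the inner product and disjointness versions~\cite{Ko1,Ko2} of \Patrascu's multiphase problem~\cite{Pat10}. He then extended the disjointness bound to amortized time and bounded error~\cite{Ko3}. Two recent preprints give tight bounds for a blocked multiphase problem~\cite{Tight} and for two-dimensional range parity~\cite{Parity}. Barriers to going beyond $\lg^2N$ are discussed in~\cite{Ko1}.

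Ko's work is the closest to ours. It gives a \emph{worst-case} bound for triangle detection under insertions~\cite{Ko2} and an amortized bound under insertions \emph{and deletions}~\cite{Ko3}. Neither rules out linear total time under insertions. Indeed, both also apply to the acyclic query $\exists x\exists y\,(S(x)\wedge E(x,y)\wedge T(y))$, which does have a linear-time online algorithm. The difficulty is that an insert-only stream has only one first triangle. An algorithm may spend its whole time budget on that insertion, so a reduction cannot afford to provoke a triangle and then undo it.

Enumeration raises a different difficulty. An enumeration algorithm for $\exists y\,(E(x,y)\wedge T(y))$ chooses the order of its output, so it does not tell us quickly whether a particular $x$ is an answer.

To our knowledge, the existing classifications for insert-only streams are also conditional; see~\cite{CDOZ} for a recent example.

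\subsection{Our Results}

A \emph{conjunctive query} $Q$ is a finite set of relational atoms whose variables are either free or existentially quantified. Its answers on a database are the restrictions to the free variables of the homomorphisms from $Q$ to the database. It is \emph{Boolean} if no variable is free, and \emph{self-join-free} if no relation symbol occurs twice. It is \emph{minimal} if every endomorphism that fixes the free variables is an automorphism. Every query is equivalent to a minimal one.

The query is \emph{acyclic} if its atoms can be arranged in a \emph{join tree}, in which the atoms containing any given variable are connected. It is \emph{free-connex} if it is acyclic and stays acyclic when we add an atom on exactly the free variables. Let $\mathrm{at}(x)$ be the set of atoms containing $x$. The query is \emph{hierarchical} if any two of these sets are nested or disjoint. It is \emph{q-hierarchical} if in addition there is no free $x$ and quantified $y$ with $\mathrm{at}(x)\subsetneq\mathrm{at}(y)$. Throughout, $Q$ is fixed and constants may depend on it.

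\paragraph{Online evaluation.}
Facts are inserted one at a time into an empty database. After each insertion the algorithm lists the new answers. Each list must be correct with probability at least $2/3$.

\begin{theorem}\label{thm:online}
Let $Q$ be self-join-free, or Boolean and minimal. If $Q$ is free-connex, then a stream with $N$ facts and $\OUT$ answers can be processed online in expected time $O(N+\OUT)$. Otherwise, for every online algorithm and every large $N$, there is a stream with at most $N$ facts and at most $N$ answers on which the expected number of probes is
\[
\Omega\big(N(\lg N/\lg\lg N)^2\big).
\]
\end{theorem}

The upper bound is known~\cite{WHDY,AKOS}, and our contribution is the lower bound. For cyclic queries the hard streams have no answers at all. Thus online triangle detection needs this many probes even if the algorithm is charged only on triangle-free graphs.

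\paragraph{Dynamic evaluation.}
Facts over a domain of size $N$ are inserted and deleted, starting from the empty database after arbitrary preprocessing. At any time we may request the number of answers or an enumeration of them. Each request must be answered correctly with probability at least $2/3$. For a Boolean query, counting is the same as deciding. The \emph{amortized cost} is at most $t$ if every sequence of $k$ operations takes at most $t(k+\OUT)$ expected probes, where $\OUT$ is the total length of the correct enumerations. Update time and delay at most $t$ imply amortized cost at most $t$.

\begin{theorem}\label{thm:dynamic}
Let $Q$ be minimal and not q-hierarchical.
\begin{enumerate}
\item Counting the answers has amortized cost $\Omega((\lg N/\lg\lg N)^2)$.
\item If $Q$ is self-join-free, then enumerating the answers has amortized cost $\Omega(\lg N/\lg\lg N)$. If moreover $Q$ is not hierarchical, the cost is $\Omega((\lg N/\lg\lg N)^2)$.
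\end{enumerate}
\end{theorem}

For q-hierarchical queries, updates, counts and delay take constant time~\cite{BKS}. Theorem~\ref{thm:dynamic} therefore determines which queries admit constant time in all three settings of~\cite{BKS}. Its squared bounds could also be derived from~\cite{Ko3}. The case that requires a separate argument is enumeration for queries that are hierarchical but not q-hierarchical.

Our bounds are polylogarithmic, whereas the conditional bounds of~\cite{BKS} are polynomial. We also claim nothing about offline evaluation, where a cell probe algorithm can simply read its whole input.

\section{Detecting the First Intersection}\label{sec:core}

All our squared bounds come from the following variant of the multiphase problem. Write $[n]=\{1,\dots,n\}$, and fix sets $X_{\tau,q}\subseteq[\tau-1]$ for $\tau\in[n]$ and $q\in[m]$. A \emph{round} has $n$ steps. Step $\tau$ consists of an operation $\bit(\tau,z_\tau)$ with $z_\tau\in\{0,1\}$, possibly followed by one operation $\test(\tau,q)$. The test is \emph{positive} if $z_\sigma=1$ for some $\sigma\in X_{\tau,q}$, and \emph{negative} otherwise.

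A \emph{monitor} is a randomized cell probe algorithm with $w=O(\lg n)$ that answers each test correctly with probability at least $2/3$, provided all earlier tests were negative. It knows the sets $X_{\tau,q}$ for free.

\begin{theorem}\label{thm:core}
For every large even $n$ there are sets $X_{\tau,q}$ with $m=n^8$, and a distribution on rounds without positive tests, on which every monitor makes $\Omega(n(\lg n/\lg\lg n)^2)$ expected probes.
\end{theorem}

The proof uses the chronogram and cell sampling. We take from Ko~\cite{Ko1,Ko2,Ko3} the idea of checking a simulated run against the cells that were really written, and of using random test sets whose descriptions are longer than the run. In our setting positive tests have no time bound. The test sets also have only polylogarithmic size, which Section~\ref{sec:online} needs for acyclic queries.

\paragraph{Hard Distribution.}
Let
\[
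\beta=\lceil\lg^{11}n\rceil,\qquad L=\lfloor\log_\beta(n/2)\rfloor,\qquad r=\lceil\lg^5n\rceil,\qquad p=\frac1{4rL}\ \ge\ \frac1{\lg^6n}.
\]
For $j\in[L]$, let $I_j$ be the set of integers in $[\beta^{j-1},\beta^j)$. For each $q\in[m]$ and $j\in[L]$ we will fix a tuple $A_{q,j}\in I_j^r$. Sums over a tuple count multiplicities. The set $X_{\tau,q}$ consists of the positive numbers $\tau-a$, where $a$ is an entry of some $A_{q,j}$.

The bits $z_\tau$ are independent and equal $1$ with probability $p$. In step $\tau$ we draw $q_\tau$ uniformly from $[m]$, and we include $\test(\tau,q_\tau)$ exactly when it is negative. Any fixed test is positive with probability at most $rLp=1/4$.

We next state the property required of the tuples. Let $\U=[2^{\lfloor\lg^2n\rfloor}]$, which for large $n$ we may take to contain all addresses.

\begin{definition}
Let $\nu$ be a distribution on pairs $(C,x)$ with $C\subseteq\U$, $|C|\le n^2$ and $x\in\{0,1\}^{I_j}$. For $\pi\subseteq\U$ and $a\in I_j$, write
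\[
\nu_\pi(a)=\Pr_\nu[x_a=1\mid C\cap\pi=\emptyset].
\]
The set $\pi$ is \emph{typical} for $\nu$ if $|\pi|\le\lg^2n$, if $\Pr_\nu[C\cap\pi=\emptyset]\ge1/n$, and if $\nu_\pi(a)\ge p/2$ for at least nine tenths of all $a\in I_j$.
\end{definition}

\begin{lemma}\label{lem:sets}
The tuples $A_{q,j}$ can be chosen so that, for every $j$ and every such $\nu$, all but at most $m/n$ indices $q$ satisfy
\[
\sum_{a\in A_{q,j}}\nu_\pi(a)\ge rp/8\qquad\text{for every $\pi$ that is typical for $\nu$.}
\]
\end{lemma}

We prove the lemma in Section~\ref{sec:sets}. Fix such tuples, and call the remaining indices \emph{exceptional} for $\nu$.

\paragraph{Choosing an Epoch.}
Taking the majority of $O(1)$ independent copies reduces the error of a monitor to $1/100$. Suppose for contradiction that a monitor with this error makes at most $nt$ expected probes, where
\[
t=\frac1{800}\Big(\frac{\lg n}{\lg\beta}\Big)^2 .
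\]
Put $T=20t$ and $h=10T/L$. For large $n$ we have $L\ge\lg n/(2\lg\beta)$, and therefore $T,h\le\lg^2n$ and $\beta^h\le\sqrt n$.

Choose $\tau$ uniformly from $\{n/2+1,\dots,n\}$ and write $q=q_\tau$. We stop the round after $\bit(\tau,z_\tau)$ and run $\test(\tau,q)$, whether it is negative or not. Let $P$ be the set of addresses among its first $\lfloor T\rfloor$ probes.

Step $\sigma$ has \emph{age} $\tau-\sigma$. Let $C_j$ be the set of addresses whose last write before the test occurred at an age in $I_j$. Let $C_{<j}$ be the set of those last written at an age below $\beta^{j-1}$. The step of any fixed age below $n/2$ is uniform among $n/2$ steps, so its expected cost in the original round is at most $2t$. Hence
\begin{equation}\label{eq:sizes}
\E|C_j|\le2t\beta^j,\qquad \E|C_{<j}|\le2t\beta^{j-1}.
\end{equation}
The sets $C_j$ are disjoint, so we can fix $j$ with $\E|P\cap C_j|\le T/L$.

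Let $G$ be the event that the monitor answers ``negative'' within $T$ probes, that $|P\cap C_j|\le h$, and that $|C_j|\le n^2$. We do not require the answer to be correct. The test is negative with probability at least $3/4$ and is answered wrongly with probability at most $1/100$. By Markov's inequality, it is negative and takes more than $T$ probes with probability at most $2t/T=1/10$. Likewise $|P\cap C_j|>h$ has probability at most $1/10$, and $|C_j|>n^2$ has probability $o(1)$. Thus $\Pr[G]\ge1/2$.

Let $x=(z_{\tau-a})_{a\in I_j}$, and let $W=\sum_{a\in A_{q,j}}x_a$ count the ones that the test meets in epoch $j$. The value of $W$ does not depend on the monitor's coins. If $W>0$, the answer ``negative'' is an error. Consequently
\begin{equation}\label{eq:upper}
\E[W\mid G]\le2\cdot\frac1{100}\cdot\E[W]=\frac{rp}{50}.
\end{equation}
We will show that the same expectation is at least $(1-o(1))rp/8$.

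\paragraph{Sampling Cells.}
Form $C^*\subseteq C_j$ by keeping each address independently with probability $1/\beta$. Let $\Phi$ consist of two lists, giving the addresses in $C^*$ and in $C_{<j}$ together with their contents just before the test. Let $Z_0$ consist of the monitor's coins, $\tau$, and all steps of age at least $\beta^j$. Put $Z=(Z_0,\Phi)$, and denote the joint distribution of everything so far by $\mu$. Under $\mu$, the vector $x$ is independent of $Z_0$, and $q$ is uniform and independent of $(Z,C_j,x)$.

Define a second distribution $\mu^*$ by the density
\begin{equation}\label{eq:density}
\frac{d\mu^*}{d\mu}=\frac{\beta^{|P\cap C_j|}}{\mu(G)}\cdot\mathbf 1\big[G\text{ and }P\cap C_j\subseteq C^*\big]\ \le\ 2\sqrt n .
\end{equation}
In words, $\mu^*$ conditions on $G$, puts all of $P\cap C_j$ into the sample, and samples the rest of $C_j$ as before. Writing $\E^*$ for expectation under $\mu^*$, we have $\E^*[W]=\E[W\mid G]$.

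Given $(Z,q)$, we can simulate the test for up to $T$ probes on the memory from before epoch $j$, overwritten with $\Phi$. Let $\pi=\pi(Z,q)$ be the set of addresses that the simulation probes and that are not listed in $\Phi$. The simulated memory equals the true memory outside $C_j\setminus C^*$. The two runs therefore coincide up to and including the choice of the first address in that set. It follows that $P\cap C_j\subseteq C^*$ holds exactly when $C_j\cap\pi=\emptyset$. In that case $(Z,q)$ determines $|P\cap C_j|$ and whether the monitor answers ``negative'' within $T$ probes. So for some function $f$,
\[
\frac{d\mu^*}{d\mu}=f(Z,q)\cdot\mathbf 1\big[|C_j|\le n^2\big]\cdot\mathbf 1\big[C_j\cap\pi=\emptyset\big].
\]
Let $\nu=\nu^Z$ be the distribution of $(C_j,x)$ under $\mu$, conditioned on $Z$ and on $|C_j|\le n^2$. It is defined for every $Z$ that occurs under $\mu^*$, and it does not depend on $q$. The factorization gives
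\begin{equation}\label{eq:posterior}
\mu^*(x_a=1\mid Z,q)=\nu_\pi(a)\qquad(a\in I_j).
\end{equation}

\paragraph{Analysis.}
We claim that each of the following three events has probability $o(1)$ under $\mu^*$.
\begin{enumerate}
\item \emph{The index $q$ is exceptional for $\nu$.} Under $\mu$ this has probability at most $1/n$, because $q$ is independent of $Z$. By~\eqref{eq:density}, its probability under $\mu^*$ is at most $2/\sqrt n$.

\item \emph{$\Pr_\nu[C\cap\pi=\emptyset]<1/n$.} This event is determined by $(Z,q)$. Under $\mu$, the probability that it occurs together with $|C_j|\le n^2$ and $C_j\cap\pi=\emptyset$ is at most $1/n$. These two conditions always hold under $\mu^*$, so~\eqref{eq:density} again gives $2/\sqrt n$.

\item \emph{More than a tenth of all $a\in I_j$ have $\nu_\pi(a)<p/2$.} By~\eqref{eq:sizes} and $\mu(G)\ge1/2$, the expected number of cells in $\Phi$ under $\mu^*$ is at most $h+8t\beta^{j-1}$. Encoding each cell with $O(w)$ bits shows that the entropy of $(\Phi,q)$ under $\mu^*$ is $O(\beta^{j-1}\lg^4n)$.

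Let $\lambda$ be the product distribution of $x$ under $\mu$, and let $D$ denote relative entropy. The marginal of $(Z_0,x)$ under $\mu^*$ has density at most $2$ with respect to its marginal under $\mu$. Hence
\[
\E^*D\big(\mu^*_{x\mid Z,q}\,\|\,\lambda\big)
=\E^*D\big(\mu^*_{x\mid Z_0}\,\|\,\lambda\big)+I_{\mu^*}(x;\Phi,q\mid Z_0)
\le1+O(\beta^{j-1}\lg^4n).
\]
Relative entropy with respect to a product distribution is at least the sum of the relative entropies of the coordinates. A bit with mean below $p/2$ has relative entropy at least $p/8$ with respect to a bit with mean $p$. By~\eqref{eq:posterior}, the expected number of $a$ with $\nu_\pi(a)<p/2$ is therefore
\[
O(\beta^{j-1}\lg^4n/p)=O(|I_j|/\lg n).
\]
Markov's inequality completes the claim.
\end{enumerate}
Outside these three events, $q$ is not exceptional and $\pi$ is typical for $\nu$. Lemma~\ref{lem:sets} and~\eqref{eq:posterior} then give $\E^*[W\mid Z,q]\ge rp/8$. Thus $\E^*[W]\ge(1-o(1))rp/8$, which contradicts~\eqref{eq:upper}. This proves Theorem~\ref{thm:core}.

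\subsection{Choosing the Test Sets (Proof of Lemma~\ref{lem:sets})}\label{sec:sets}

We first replace $\nu$ by a distribution with a short description. There are at most $2^{2\lg^4n}$ sets $\pi\subseteq\U$ of size at most $\lg^2n$. Draw $n^3$ independent samples from $\nu$, and let $\hat\nu$ be their empirical distribution. By Hoeffding's inequality, the probabilities of a fixed event under $\nu$ and $\hat\nu$ differ by more than $n^{-5/4}$ with probability at most $2e^{-2\sqrt n}$. Hence some $\hat\nu$ is accurate to within $n^{-5/4}$ on all events of the forms
\[
C\cap\pi=\emptyset\qquad\text{and}\qquad C\cap\pi=\emptyset\ \wedge\ x_a=1 .
\]
For typical $\pi$ this gives $|\hat\nu_\pi(a)-\nu_\pi(a)|=O(n^{-1/4})\le p/8$ for all $a$. The set
\[
H_\pi=\{a\in I_j:\hat\nu_\pi(a)\ge3p/8\}
\]
then contains nine tenths of $I_j$, and each of its elements has $\nu_\pi(a)\ge p/4$. The sets $H_\pi$ depend only on $\hat\nu$; we let $H_\pi$ be empty when $\hat\nu_\pi$ is undefined. A pair $(C,x)$ is described by $O(n^2\lg^2n)$ bits, so there are at most $2^{n^6}$ possible $\hat\nu$.

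Now choose all entries of all tuples $A_{q,j}$ independently and uniformly from $I_j$. Fix $j$ and $\hat\nu$. Call $q$ \emph{unlucky} if, for some $\pi$ with $|\pi|\le\lg^2n$ and $|H_\pi|\ge0.9|I_j|$, more than half of the entries of $A_{q,j}$ lie outside $H_\pi$. These events are independent for different $q$, and each has probability at most
\[
2^{2\lg^4n}\cdot2^r\cdot10^{-r/2}\le\frac1{2m}.
\]
The probability that at least $m/n=n^7$ indices are unlucky is thus at most $m^{n^7}(2m)^{-n^7}=2^{-n^7}$. A union bound over the at most $L2^{n^6}$ pairs $(j,\hat\nu)$ yields tuples for which this never happens. If $q$ is not unlucky and $\pi$ is typical, then $\sum_{a\in A_{q,j}}\nu_\pi(a)\ge(r/2)(p/4)$, as required.

\section{Online Evaluation}\label{sec:online}

In this section we prove Theorem~\ref{thm:online}.

\paragraph{Upper Bound.}
We recall the argument for completeness. Take a join tree of the atoms together with an extra node for the free variables, and root it at that node. Call a fact \emph{active} once it matches an active fact in every child of its atom. A fact becomes active at most once. With a hash table for each tree edge and a counter for each fact, the total expected cost of tracking this is $O(N)$.

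Project the active facts of the root's children to the free variables, discarding duplicates. The answers are the join of these projections, which is acyclic and has no quantified variables. For this join we track active tuples for every choice of root. When a new projected tuple appears, we use the tree rooted at its relation. If the tuple is active, its extensions through active tuples can be listed without dead ends, and they are exactly the new answers.

\paragraph{Assigning Types.}
Now suppose $Q$ is not free-connex. Call two variables adjacent if they share an atom. We use two standard facts.
\begin{itemize}
\item If $Q$ is cyclic, then either it has a chordless cycle of length at least $4$, or it has $k\ge3$ variables that lie in no common atom while every $k-1$ of them do~\cite{BFMY}.
\item If $Q$ is acyclic but not free-connex, then it has a chordless path with at least one inner vertex, whose ends are free and whose inner vertices are quantified~\cite{BDG}.
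\end{itemize}
We give some of the variables a \emph{type}. The types are \emph{position}, \emph{name}, and $d\ge1$ \emph{round} types.
\begin{itemize}
\item For a chordless cycle $v_1,\dots,v_k$, let $d=1$. Give $v_1$ the round type, $v_2$ the name type, and $v_3,\dots,v_k$ the position type.
\item For a set of $k$ variables as above, let $d=k-2$ and give each variable its own type.
\item For a chordless path, let $d=1$. Give one end the round type, the other end the position type, and the inner vertices the name type.
\end{itemize}
In every case the variables of each type are connected, and no atom contains all types. A \emph{test atom} is one that contains all round types and the name type. A \emph{bit atom} contains all round types and the position type. All other atoms are \emph{static}. There is always a test atom, and always a static atom containing both position and name. Bit atoms exist in the first two cases and not in the third.

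\paragraph{The Database.}
Positions range over $[n]$. The names are the pairs $y=(\tau,q)$, with sets $X_y$ from Theorem~\ref{thm:core}, and the numbers $y=\tau\in[n]$, with $X_\tau=\{\tau\}$. Each round type ranges over $[R]$, where $R=n^{10}$.

An atom and a choice of values for its types define a fact. Each typed variable receives the value of its type, each untyped variable receives $0$, and every value is tagged with its variable. A homomorphism is \emph{proper} if it maps each variable to a value tagged with that variable. Since the variables of each type are connected, a proper homomorphism is determined by a triple $(g,\sigma,y)$ of a round $g\in[R]^d$, a position and a name.

If $Q$ is self-join-free, every homomorphism is proper. If $Q$ is Boolean and minimal, any homomorphism followed by the map to tags is an automorphism of $Q$. Precomposing with the inverse of this automorphism gives a proper homomorphism. In both cases it suffices to consider proper homomorphisms.

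The stream starts by giving each static atom all its possible facts, subject to $\sigma\in X_y$ when the atom contains both position and name. A static atom either misses a round type or contains only round types. There are $O(n^{10})$ pairs $(\sigma,y)$, so this prefix has $O(R^d)$ facts.

\paragraph{The Rounds.}
For each $g\in[R]^d$ in turn, we draw an independent round from Theorem~\ref{thm:core} and translate it into insertions. The operation $\test(\tau,q)$ inserts $(g,(\tau,q))$ into all test atoms. The translation of $\bit$ depends on the case.

If $Q$ is cyclic, $\bit(\tau,1)$ inserts $(g,\tau)$ into all bit atoms, and $\bit(\tau,0)$ does nothing. A triple $(g,\sigma,y)$ then satisfies all atoms exactly when $y$ has been tested in round $g$, $\sigma\in X_y$, and $z_\sigma=1$ in that round. There is no answer as long as all tests are negative, and a positive test creates one.

If $Q$ is acyclic, $\bit(\tau,0)$ inserts round $g$ with the name $\tau$ into all test atoms, and $\bit(\tau,1)$ does nothing. Names are quantified, so answers correspond to pairs $(g,\sigma)$. As long as all tests are negative, the answers for round $g$ are the positions $\sigma$ seen so far with $z_\sigma=0$. A test creates a new answer exactly when $X_{\tau,q}$ contains a position with $z_\sigma=1$.

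In both cases, a test is positive if and only if its last insertion produces a new answer. Fix $g$, and regard the algorithm's coins together with the earlier rounds as random coins. They determine the memory at the start of round $g$, and from there the algorithm is a monitor. By Theorem~\ref{thm:core}, each of the $R^d$ rounds costs $\Omega(n(\lg n/\lg\lg n)^2)$ expected probes.

The stream has $O(nR^d)$ facts and at most $nR^d$ answers. Choose the largest even $n$ for which both bounds are at most $N$. Then $nR^d=\Theta(N)$ and $\lg n=\Theta(\lg N)$, which proves Theorem~\ref{thm:online}.

For the triangle query, the facts are the edges of a tripartite graph whose triangles are exactly the satisfying triples. The bound therefore also holds for triangle detection in simple undirected graphs.

\section{Dynamic Evaluation}\label{sec:dynamic}

In this section we prove Theorem~\ref{thm:dynamic}. Since $Q$ is not q-hierarchical, it has variables $u$ and $v$ such that one of the following holds.
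\begin{enumerate}
\item[(i)] The sets $\mathrm{at}(u)$ and $\mathrm{at}(v)$ intersect, and neither contains the other.
\item[(ii)] We have $\mathrm{at}(u)\subsetneq\mathrm{at}(v)$, with $u$ free and $v$ quantified.
\end{enumerate}
Give $u$ the position type and $v$ the name type, and form tagged facts as in Section~\ref{sec:online}. Atoms containing both variables hold the pairs $(\sigma,y)$ with $\sigma\in X_y$. Atoms containing neither hold their one possible fact. Atoms containing only $u$ hold a set $S$ of positions, and atoms containing only $v$ hold a set $Y$ of names. Call an answer \emph{proper} if it comes from a proper homomorphism.

\paragraph{Counting.}
We first reduce counting proper answers to counting all answers, using a standard interpolation (cf.~\cite{CM,BKS}). Let the free variables be $x_1,\dots,x_k$. For each $a\in[k+1]^k$, maintain a database in which every value tagged $x_i$ has $a_i$ copies and every fact is present for all combinations of copies. Its number of answers is a polynomial in $a$ of degree at most $k$, which we recover by interpolation.

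The coefficient of $a_1\cdots a_k$ counts the original answers whose tags form a permutation of $x_1,\dots,x_k$. A homomorphism giving such an answer induces an endomorphism of $Q$ that permutes the free variables. Some power of this endomorphism fixes them, so by minimality it is an automorphism. The coefficient is therefore the number of proper answers times a positive constant, namely the number of permutations of the free variables that extend to automorphisms. With independent repetitions to reduce the error, we can count proper answers at a constant factor overhead.

In case (i), the operation $\bit(\tau,1)$ inserts $\tau$ into $S$, and $\test(\tau,q)$ inserts $(\tau,q)$ into $Y$. If all earlier tests were negative, the test is positive exactly when there is now a proper answer.

In case (ii), the proper answers correspond to the elements of $\bigcup_{y\in Y}X_y$. The operation $\bit(\tau,0)$ inserts the name $\tau$ into $Y$, and $\test(\tau,q)$ inserts $(\tau,q)$. If all earlier tests were negative, the test is positive exactly when the count increases.

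In either case we run $n^{10}$ independent rounds, emptying $S$ and $Y$ after each. Including the initial insertions, this takes $O(n^{11})$ operations over a domain of size $n^{O(1)}$. By Theorem~\ref{thm:core}, each round costs $\Omega(n(\lg n/\lg\lg n)^2)$ expected probes. This proves the first part of Theorem~\ref{thm:dynamic}.

\paragraph{Enumeration.}
Now let $Q$ be self-join-free, so that all answers are proper. If $Q$ is not hierarchical, we use case (i), which only asks whether an answer exists. All correct enumerations on the hard distribution are empty, so the same bound holds. In case (ii), the theorem follows from the next lemma.

\begin{lemma}\label{lem:union}
Consider maintaining sets $X_1,\dots,X_N\subseteq[N]$ under insertions, and a set $Y\subseteq[N]$ under insertions and deletions, with requests to enumerate $\bigcup_{y\in Y}X_y$. The amortized cost of this problem is $\Omega(\lg N/\lg\lg N)$.
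\end{lemma}

\subsection{Enumerating a Union (Proof of Lemma~\ref{lem:union})}

In \emph{blocked lopsided set disjointness} there are $K$ blocks. In each block Alice holds one element of $[B]$ and Bob holds a subset of $[B]$. They must decide whether Alice's element lies in Bob's subset in some block.

\begin{theorem}[\Patrascu~\cite{Pat11}]\label{thm:lsd}
There is a constant $c>0$ such that, for all large $B$, in every public-coin protocol for this problem with error at most $1/3$, either Alice sends at least $cK\lg B$ bits or Bob sends at least $K\sqrt B$ bits.
\end{theorem}

Let $B=\lceil\lg^3N\rceil$, $d=\lfloor\lg N/(2\lg B)\rfloor$ and $k=dB$. We use $K=Nd$ blocks, indexed by $[N]\times[d]$, so that $K\lg B=\Theta(N\lg N)$. For each $y\in[N]$, Alice has a vector $a_y\in[B]^d$ and Bob has a set $X_y\subseteq[d]\times[B]$. Suppose the data structure has amortized cost $t$ with $1\le t\le d$.

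\paragraph{Batches.}
Alice groups the indices $y$ that have the same vector $a_y$. She splits each group into \emph{batches} of size $k$, leaving at most one smaller batch. There are at most $B^d\le\sqrt N$ groups, and hence at most $M=2N/k$ batches.

To \emph{execute} a batch, we insert its indices into the empty set $Y$, enumerate, and delete them again. A batch with common vector $a$ contains an intersection exactly when some pair $(i,a(i))$ is in the union. The union has at most $k$ elements, so we can afford to read all of it, and its order does not matter. The operations and the output of a batch number at most $4k$ in total.

\paragraph{Removing Amortization.}
Bob starts an operation sequence with the at most $Nk$ insertions that build his sets. Suppose that executing some set of at most $k$ indices next would cost more than $8kt$ probes in expectation. Then he appends that execution and repeats. After $b\ge1$ appended executions, the amortized bound gives $8ktb<t(Nk+4kb)$, so $b<N/4$.

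The process therefore stops. The resulting sequence does not depend on the coins, it costs at most $2Nkt$ expected probes, and after it every batch costs at most $8kt$ expected probes. We cut off Bob's sequence after $40Nkt$ probes and each batch after $160kt$ probes. A given batch is then classified wrongly with probability at most $1/3+1/10$. For any constant $\varepsilon>0$, the majority of $O_\varepsilon(1)$ independent copies errs with probability at most $\varepsilon$.

\paragraph{The Protocol.}
The coins of all copies are public.
\begin{enumerate}
\item Bob runs his sequence. He stores the $O(Nkt)$ changed cells in a static dictionary with linear space and $O(1)$ probes per lookup~\cite{FKS}.

\item Alice executes every batch starting from this same memory. As in~\cite{CGL}, she keeps the writes of each execution in a separate private table and asks Bob only for original contents. As in~\cite{PT}, she advances all executions in parallel and sends the requested dictionary addresses as a set. One parallel step costs her $O(M\lg(Nkt/M))=O(M\lg B)$ bits and costs Bob $O(Mw)$ bits. There are $O(kt)$ steps per copy.

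\item Alice goes through the batches that were classified as intersecting. For each she sends its indices and its vector, using $O(k\lg N)$ bits, and Bob replies whether it really intersects. They answer ``intersecting'' at the first confirmation. They answer ``disjoint'' if the list ends or more than $10\varepsilon M$ batches have been refuted.
\end{enumerate}
The protocol never errs on disjoint inputs. The expected number of wrongly flagged batches is at most $\varepsilon M$, so on other inputs it errs with probability at most $\varepsilon+1/10$.

Bob sends $O_\varepsilon(Ntw)=o(K\sqrt B)$ bits. In step 3, Alice sends $O(\varepsilon N\lg N+k\lg N)$ bits, which is at most $\frac c2K\lg B$ for a small enough constant $\varepsilon$. In step 2, she sends $O_\varepsilon(Nt\lg B)$ bits. By Theorem~\ref{thm:lsd}, this last quantity must be at least $\frac c2Nd\lg B$. Hence $t=\Omega(d)=\Omega(\lg N/\lg\lg N)$. This proves Lemma~\ref{lem:union} and completes the proof of Theorem~\ref{thm:dynamic}.

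\end{document}
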